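\documentclass[12pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Symp}{Symp}
\DeclareMathOperator{\Ham}{Ham}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ind}{ind}
\newcommand{\id}{\mathrm{id}}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}

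\title{Ruled cobordisms and\\ symplectomorphisms of $\PP^1\times\PP^1\times\PP^1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the symplectomorphisms of the monotone product $\PP^1\times\PP^1\times\PP^1$ up to topological isotopy: each of them is isotopic to a permutation of the factors. This is a topological analogue, in real dimension six, of Gromov's theorem on $\PP^1\times\PP^1$. The proof compares two $\PP^1$-bundle structures through a spin cobordism of minimal rational curves. We also show that the statement fails as soon as one factor is strictly smaller than the other two. In that case there is a Dehn twist which acts trivially on cohomology and is not homotopic to the identity.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The \emph{symplectic Torelli group} of a closed symplectic manifold $(X,\omega)$ is $\pi_0\Symp_h(X,\omega)$, where $\Symp_h(X,\omega)$ is the group of symplectomorphisms that act trivially on $H^*(X;\ZZ)$. In dimension four it can often be computed with holomorphic curves. Gromov \cite{Gro85} proved that every symplectomorphism of $\PP^1\times\PP^1$ with equal areas is symplectically isotopic to a permutation of the factors. With unequal areas the symplectomorphism group is connected \cite{AM00}. More generally, the symplectic Torelli group of every toric surface is trivial \cite{LLW}.

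Much less is known in higher dimension, where holomorphic spheres need not foliate the manifold. Cho \cite{Cho26} recently proved that, for a monotone toric manifold, the quotient of $\pi_0\Symp$ by the Torelli group is the component group of the algebraic automorphism group. He also showed that the order of the Torelli group is the number of conjugacy classes of half-dimensional tori in the Hamiltonian group, and he asked the following.

\begin{question}[{\cite[Section 1]{Cho26}}]\label{question}
Let $(X,\omega)$ be a closed connected monotone symplectic toric manifold. Is every element of $\Symp_h(X,\omega)$ Hamiltonian?
\end{question}

From dimension six on, there is already a problem at the level of topology, because a diffeomorphism that acts trivially on cohomology need not be homotopic to the identity. Here we solve this topological problem for the direct analogue of Gromov's manifold. Let
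\[
X=\PP^1\times\PP^1\times\PP^1,\qquad \omega_a=a_1p_1^*\sigma+a_2p_2^*\sigma+a_3p_3^*\sigma ,
\]
where $p_i$ are the projections, $\sigma$ is the Fubini--Study form of area $1$, and $a_i>0$. The form $\omega=\omega_{(1,1,1)}$ is monotone.

\begin{theorem}\label{thm:main}
Every $\varphi\in\Symp_h(X,\omega)$ is homotopic to the identity, and is smoothly isotopic to a diffeomorphism supported in a disc. The image of $\Symp(X,\omega)$ in $\pi_0\operatorname{Homeo}(X)$ is the symmetric group $\mathfrak S_3$ permuting the factors.
\end{theorem}

Theorem~\ref{thm:main} does not produce a symplectic isotopy, so it does not answer Question~\ref{question} itself; see Section~\ref{sec:appendix}. It does depend on the symplectic class in an essential way: its conclusion fails on an open dense set of classes.

\begin{theorem}\label{thm:twist}
If $a_1<\min(a_2,a_3)$, then $\Symp_h(X,\omega_a)$ contains an element $\tau$ that is not homotopic to the identity.
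\end{theorem}

So the triviality of the Torelli group of toric surfaces does not extend to products of three spheres, even arbitrarily close to the monotone class. We obtain two consequences.

\begin{corollary}\label{cor}
Let $a$ and $\tau$ be as in Theorem~\ref{thm:twist}.
\begin{enumerate}
\item The monotone forms $\omega$ and $\tau^*\omega$ are cohomologous and are joined by a path of symplectic forms. They are not joined by a path of cohomologous symplectic forms.
\item If $T\subset\Ham(X,\omega_a)$ is the standard $3$-torus, then $T$ and $\tau T\tau^{-1}$ are not conjugate in $\Ham(X,\omega_a)$.
\end{enumerate}
\end{corollary}

The first forms with the property in Part~1 were found by McDuff \cite{McD87}, on the manifold $S^2\times S^2\times T^2$, which is not simply connected. She distinguished them by evaluating a Hopf invariant on a cobordism of holomorphic spheres of minimal area. Seidel \cite{Sei99} used bordism classes of such moduli spaces to show that certain higher homotopy classes of diffeomorphisms of $\PP^m\times\PP^n$ are not symplectic. The proof of Theorem~\ref{thm:main} follows their method. What is new is that, for $X$, the cobordism is spin, and spin bordism detects \emph{all} the obstructions to a homotopy. There are three steps.
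\begin{itemize}
\item[] \textbf{Step 1.} Join a ruling of $X$ to its image under $\varphi$ by a $\PP^1$-bundle over a compact spin $5$-manifold $W$.
\item[] \textbf{Step 2.} Obtain from this bundle maps $W\to\Omega^2S^3$, and use them to show that the obstructions, which have coefficients in $\pi_4(S^3)=\ZZ/2$ and $\pi_6(S^3)=\ZZ/12$, vanish.
\item[] \textbf{Step 3.} Pass from a homotopy to an isotopy by surgery theory.
\end{itemize}

Section~\ref{sec:background} collects the homotopy theory that we need, and Section~\ref{sec:strategy} defines the obstructions. The three steps occupy Sections~\ref{sec:step1}, \ref{sec:step2} and~\ref{sec:step3}. Theorem~\ref{thm:twist} and Corollary~\ref{cor} are proved in Section~\ref{sec:twist}. In Section~\ref{sec:appendix} we describe what the method leaves open.

\paragraph{Notation and conventions.}
We write $S^2=\PP^1$, with base point $y_0$, and $S^3=\mathrm{SU}(2)$, with base point $1$ and its standard action on $\PP^1$. The class $x_i\in H^2(X;\ZZ)$ is the pullback under $p_i$ of the positive generator. We denote by $X_k\cong S^2$ and $X_{kl}\cong S^2\times S^2$ the coordinate subproducts of $X$ through $(y_0,y_0,y_0)$. They are the closures of the $2$-cells and $4$-cells of the product cell structure. The sign $\simeq$ means ``homotopic''.

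\section{Background on maps to spheres}\label{sec:background}

The material in this section is standard. For the action of $[Y,S^3]$ on $[Y,S^2]$, see also \cite{KMT12}.

\subsection{Maps to \texorpdfstring{$S^2$ and $S^3$}{S2 and S3}}

Given $f\colon Y\to S^2$ and $\delta\colon Y\to S^3$, we write $\delta\cdot f$ for the map $y\mapsto\delta(y)f(y)$.

\begin{lemma}\label{lem:difference}
If $f,f'\colon X\to S^2$ induce the same map on $H^2(-;\ZZ)$, then $f'=\delta\cdot f$ for some continuous $\delta\colon X\to S^3$.
\end{lemma}

\begin{proof}
A unitary isomorphism between two lines of $\CC^2$ extends uniquely to an element of $\mathrm{SU}(2)$. So $\delta$ is the same thing as a unitary isomorphism $f^*\mathcal O(-1)\to f'^*\mathcal O(-1)$. One exists because the two line bundles have the same Chern class.
\end{proof}

Let $\Map_0(S^2,S^2)$ be the space of unbased maps of degree zero.

\begin{lemma}\label{lem:splitting}
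The map
\[
\Omega^2S^3\times S^2\longrightarrow\Map_0(S^2,S^2),\qquad (g,p)\longmapsto\big(y\mapsto g(y)p\big),
\]
is a weak homotopy equivalence.
\end{lemma}

\begin{proof}
It is a map of fibrations over $S^2$, where the target fibres by evaluation at $y_0$. On fibres it is the double looping of the Hopf map $S^3\to S^2$. This is a weak equivalence onto the degree zero component of $\Omega^2S^2$.
\end{proof}

Recall that $\pi_4(S^3)=\ZZ/2$ is generated by the suspension of the Hopf map. Recall also that $\pi_6(S^3)=\ZZ/12$ injects into the stable group $\pi_3^s=\ZZ/24$ \cite{Tod62}.

\begin{lemma}\label{lem:obstruction}
Collapsing the $2$-skeleton gives an isomorphism $\pi_4(S^3)\cong[S^2\times S^2,S^3]$. For $\delta\colon X\to S^3$, let $d(\delta)\in H^4(X;\ZZ/2)$ be the class whose value on $[X_{kl}]$ is the homotopy class of $\delta|_{X_{kl}}$. Then:
\begin{enumerate}
\item $d(\delta\circ\theta)=\theta^*d(\delta)$ for every map $\theta\colon X\to X$;
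\item if $d(\delta)=0$, then $\delta\simeq\alpha\circ c$ for some $\alpha\in\pi_6(S^3)$, where $c\colon X\to S^6$ collapses the $4$-skeleton.
\end{enumerate}
\end{lemma}

\begin{proof}
The first statement follows from the Puppe sequence. Indeed, $[S^2\vee S^2,S^3]=0$, and the attaching map of the $4$-cell is a Whitehead product, so its suspension is null-homotopic.

Up to homotopy, $\delta$ factors through the quotient $X/X^{(2)}$ by the $2$-skeleton. Then $d(\delta)$ is the induced homomorphism
\[
H_4(X;\ZZ)=\pi_4(X/X^{(2)})\to\pi_4(S^3).
\]
Part~1 follows by making $\theta$ cellular. If this homomorphism vanishes, then the map is null-homotopic on the $4$-skeleton of $X/X^{(2)}$, which is a wedge of $4$-spheres. This gives Part~2.
\end{proof}

\subsection{Two classes on \texorpdfstring{$\Omega^2S^3$}{the double loop space}}

\begin{lemma}\label{lem:classes}
There are classes
\[
\kappa\in H^2(\Omega^2S^3;\ZZ/2)\qquad\text{and}\qquad e\in\widetilde{KO}{}^0(\Omega^2S^3;\QQ/\ZZ)
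\]
such that pulling back $\kappa$ and $e$ defines injective homomorphisms
\[
\pi_2(\Omega^2S^3)\to\ZZ/2\qquad\text{and}\qquad\pi_4(\Omega^2S^3)\to\widetilde{KO}{}^0(S^4;\QQ/\ZZ)=\QQ/\ZZ .
\]
\end{lemma}

\begin{proof}
The space $\Omega^2S^3$ is a connected $H$-space with fundamental group $\ZZ$. So it is homotopy equivalent to $S^1\times E$, where $E$ is its universal cover, and it suffices to define both classes on $E$. The class $\kappa$ exists by the Hurewicz theorem, since $\pi_2(E)=\ZZ/2$.

Let $\mathbb S$ be the sphere spectrum and $\overline{\mathbb S}$ the fibre of $\mathbb S\to H\ZZ$. The homotopy groups of $\overline{\mathbb S}$ are finite, so the composite $\overline{\mathbb S}\to\mathbb S\to KO$ lifts to the fibre $\Sigma^{-1}KO_{\QQ/\ZZ}$ of $KO\to KO_\QQ$. On $\pi_3$, this lift is Adams' real $e$-invariant $\pi_3^s\to\QQ/\ZZ$, which is injective \cite[Section~7]{Ada66}.

The stabilization $\Omega^2S^3\to\Omega^\infty\Sigma\mathbb S$ lifts to universal covers. We let $e$ be the composite
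\[
E\longrightarrow\Omega^\infty\Sigma\overline{\mathbb S}\longrightarrow\Omega^\infty KO_{\QQ/\ZZ}.
\]
On $\pi_4$ it induces $\pi_6(S^3)\to\pi_3^s\to\QQ/\ZZ$, and both of these maps are injective.
\end{proof}

\begin{remark}\label{rem:integral}
A spin structure on a closed connected $4$-manifold $M$ gives a $KO$-orientation, and hence an integral $\int_M\colon KO^0(M;\QQ/\ZZ)\to\QQ/\ZZ$, which is a spin bordism invariant. Let $c_M\colon M\to S^4$ have degree $\pm1$. Then $c_M^*$ is, up to sign, the Gysin map of a point. Thus $\int_Mc_M^*\beta=\pm\beta$ for all $\beta\in\widetilde{KO}{}^0(S^4;\QQ/\ZZ)$.
\end{remark}

\section{The general strategy}\label{sec:strategy}

We first separate off the action on cohomology.

\begin{lemma}\label{lem:permutation}
Every symplectomorphism of $(X,\omega)$ is the composition of a permutation of the factors and an element of $\Symp_h(X,\omega)$.
\end{lemma}

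\begin{proof}
The classes of square zero in $H^2(X;\ZZ)$ are the multiples of the $x_i$. So a ring automorphism permutes the $x_i$ up to sign. If it fixes $[\omega]=x_1+x_2+x_3$, then all signs are positive. The lemma follows, because the $x_i$ generate the cohomology ring.
\end{proof}

\begin{setup}\label{setup}
Fix $\varphi\in\Symp_h(X,\omega)$. By Lemma~\ref{lem:difference}, there are maps $\delta_i\colon X\to S^3$ such that
\[
p_i\circ\varphi=\delta_i\cdot p_i\qquad(i=1,2,3).
\]
If the $\delta_i$ are null-homotopic, then $\varphi\simeq\id$.
\end{setup}

To study $\delta_i$, we use a ruling whose fibres are contracted by $p_i$.

\begin{notation}\label{not:ruling}
Given an index $j$, we write $X=M\times S^2$, where $S^2$ is the $j$-th factor and $M$ is the product of the other two. Let $q\colon X\to M$ be the projection. For $k\ne j$, we also regard $p_k$ and $x_k$ as defined on $M$. To a map $\delta\colon X\to S^3$ we associate
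\[
\widehat\delta\colon M\to\Omega^2S^3,\qquad\widehat\delta(m)(y)=\delta(m,y)\,\delta(m,y_0)^{-1}.
\]
The homotopy class of $\widehat\delta$ depends only on that of $\delta$.
\end{notation}

For $i\neq j$, we will show that $\widehat{\delta_i}$ is spin bordant to a constant map, after precomposing $\delta_i$ with a cohomologically trivial homotopy equivalence. The class $\kappa$ then controls $d(\delta_i)$, and the class $e$ controls the remaining element of $\pi_6(S^3)$.

\section{Step 1: Construction of a ruled spin cobordism}\label{sec:step1}

\begin{proposition}\label{prop:cobordism}
Let $\varphi$ be as in Setup~\ref{setup}, and fix $j$. There exist a compact spin $5$-manifold $W$, whose boundary consists of two copies $M_0$ and $M_1$ of $M$, and continuous maps
\[
F\colon W\times S^2\to M\qquad\text{and}\qquad\theta\colon X\to X
\]
with the following properties.
\begin{enumerate}
\item The map $\theta$ acts trivially on $H^*(X;\ZZ)$, and $q\circ\theta=q$.
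\item $F|_{M_0\times S^2}\simeq q$ and $F|_{M_1\times S^2}=q\circ\varphi\circ\theta$.
\item The restriction of $F$ to each sphere $\{w\}\times S^2$ is null-homologous.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{The moduli space.}
Set $A=[X_j]$, so that $c_1(A)=2$ and $\omega(A)=1$. The periods of $\omega$ are integers, so $A$ has the smallest positive area. Hence, for any $\omega$-compatible almost complex structure, holomorphic spheres in class $A$ are simple and cannot degenerate to reducible stable maps.

Let $J_0$ be the product complex structure. The $J_0$-spheres in class $A$ are the fibres of $q$. They are regular, since $TX$ restricts to $\mathcal O(2)\oplus\mathcal O^{\oplus2}$ on each of them. Since $\varphi_*A=A$, the spheres in class $A$ for the compatible structure $J_1=\varphi_*J_0$ are the images of these fibres under $\varphi$. They are regular as well.

Choose a generic path $J_t$ of compatible structures from $J_0$ to $J_1$. Let $W$ be the space of pairs $(t,[u])$, where $u$ is a $J_t$-holomorphic sphere in class $A$, taken up to reparametrization. By transversality and Gromov compactness \cite[Chapters 3 and 5]{MS12}, $W$ is a compact manifold of dimension
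\[
6+2c_1(A)-6+1=5,
\]
with boundary $M_0\sqcup M_1$. It carries a universal $\PP^1$-bundle $\pi\colon U\to W$ and an evaluation map $\mathrm{ev}\colon U\to X$. Over each $M_\nu$ we identify $\pi$ with $q\colon X\to M$. Then $\mathrm{ev}=\id$ over $M_0$ and $\mathrm{ev}=\varphi$ over $M_1$.

\smallskip
\emph{The spin structure.}
Let $D$ be the family of linearized Cauchy--Riemann operators on $\mathrm{ev}^*TX$ along the fibres of $\pi$. By regularity of the path,
\[
TW+\pi_*T_{U/W}=\RR+\ind D\qquad\text{in }KO(W).
\]
Real linear Cauchy--Riemann operators on a given complex bundle form an affine space. So $\ind D$ depends only on the isomorphism class of the complex vector bundle $(\mathrm{ev}^*TX,J_t)$ over $U$. Deforming $J_t$ back to $J_0$ identifies this bundle with
\[
L_1^{\otimes2}\oplus L_2^{\otimes2}\oplus L_3^{\otimes2},\qquad L_k=\mathrm{ev}^*p_k^*\mathcal O(1).
\]
We may therefore compute the index using any fibrewise holomorphic structures on the $L_k$.

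For $k\ne j$, the bundle $L_k$ has degree zero on the fibres. So $L_k=\pi^*L_k'$ for a line bundle $L_k'$ on $W$, and the index of $L_k^{\otimes2}$ is $(L_k')^{\otimes2}$.

The bundle $L_j$ has degree one on the fibres. So $V=\pi_*L_j$ has rank two, $U$ is the bundle of rank one quotients of $V$, and $L_j$ is the tautological quotient. The index of $L_j^{\otimes2}$ is $\Sym^2V$, and
\[
\pi_*T_{U/W}=\Sym^2V\otimes(\det V)^{-1}.
\]
The class $\xi=c_1(L_j)$ satisfies $\xi^2=\pi^*c_1(V)\,\xi-\pi^*c_2(V)$. On the other hand, $\xi^2=\mathrm{ev}^*(x_j^2)=0$. By the Leray--Hirsch theorem, $c_1(V)=0$.

It follows that $TW$ has a stable complex structure with first Chern class $2\sum_{k\neq j}c_1(L_k')$. Hence $W$ is spin.

\smallskip
\emph{The maps.}
The map $h=(\pi,p_j\circ\mathrm{ev})\colon U\to W\times S^2$ has degree one on each fibre. By Dold's theorem \cite[Theorem 6.3]{Dol63}, it has a fibrewise homotopy inverse $s$. Set
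\[
F=q\circ\mathrm{ev}\circ s,\qquad\theta=s|_{M_1\times S^2}.
\]
The map $\theta$ covers the identity of $M$. It is a homotopy inverse of $(q,p_j\circ\varphi)$, which fixes every $x_k$. This proves Part~1. Over $M_0$ we have $h=\id$, so $s\simeq\id$ there, and Part~2 follows. Part~3 holds because $q_*A=0$.
\end{proof}

\section{Step 2: Vanishing of the obstructions}\label{sec:step2}

\begin{lemma}\label{lem:G}
Let $i\neq j$, and let $W$ and $\theta$ be as in Proposition~\ref{prop:cobordism}. There is a map $G\colon W\to\Omega^2S^3$ such that $G|_{M_0}$ is null-homotopic and $G|_{M_1}\simeq\widehat{\delta_i\circ\theta}$.
\end{lemma}

\begin{proof}
By Part~3 of Proposition~\ref{prop:cobordism}, the adjoint of $p_i\circ F$ is a map $W\to\Map_0(S^2,S^2)$. By Lemma~\ref{lem:splitting}, it lifts up to homotopy to $\Omega^2S^3\times S^2$. Let $G$ be the first component of the lift. Lifts are unique up to homotopy, so we can compute $G$ separately on each boundary component.

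On $M_0$, the adjoint of $p_i$ lifts to $m\mapsto(1,p_i(m))$.

On $M_1$, put $\delta=\delta_i\circ\theta$. Since $p_i\circ\theta=p_i$, we have
\[
p_i\big(F(m,y)\big)=\delta(m,y)\,p_i(m)=\widehat\delta(m)(y)\cdot\big(\delta(m,y_0)\,p_i(m)\big).
\]
This exhibits a lift whose first component is $\widehat\delta$.
\end{proof}

\begin{proposition}\label{prop:primary}
For every $i$, we have $d(\delta_i)=0$.
\end{proposition}

\begin{proof}
Any pair of distinct indices can be written as $\{l,j\}$ with $j\neq i$. We show that $d(\delta_i)$ vanishes on $[X_{lj}]$. Take $W$, $F$, $\theta$ and $G$ for this choice of $i$ and $j$, and put $\delta=\delta_i\circ\theta$. By Lemma~\ref{lem:obstruction}, $d(\delta)=d(\delta_i)$.

Let $k$ be the index different from $l$ and $j$. Let $\tilde x_k\in H^2(W;\ZZ/2)$ be the pullback of $x_k$ under $w\mapsto F(w,y_0)$. It restricts to $x_k$ on both boundary components, and $x_k$ is Poincar\'e dual in $M$ to $X_l$. The class $G^*\kappa$ vanishes on $M_0$. Therefore
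\[
0=\big\langle G^*\kappa\cup\tilde x_k,[\partial W]\big\rangle=\big\langle\widehat\delta^{\,*}\kappa,[X_l]\big\rangle .
\]
By Lemma~\ref{lem:classes}, $\widehat\delta|_{X_l}$ is null-homotopic.

After a homotopy, we may assume that $\delta=1$ on the $2$-skeleton of $X$. Then $\widehat\delta|_{X_l}$ is the adjoint of the map $X_l\wedge X_j=S^4\to S^3$ induced by $\delta$. So this map is null-homotopic, as required.
\end{proof}

\begin{proposition}\label{prop:homotopy}
Each $\delta_i$ is null-homotopic. Consequently $\varphi\simeq\id$.
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:primary} and Lemma~\ref{lem:obstruction}, $\delta_i\simeq\alpha\circ c$ for some $\alpha\in\pi_6(S^3)$. Choose $j\neq i$, and take $W$, $\theta$ and $G$ as above. Since $\theta$ has degree one, $c\circ\theta\simeq c$. Hence
\[
G|_{M_1}\simeq\widehat{\alpha\circ c}=\alpha'\circ c_M,
\]
where $\alpha'\in\pi_4(\Omega^2S^3)$ is the adjoint of $\alpha$ and $c_M\colon M\to S^4$ collapses the $2$-skeleton.

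The manifold $W$ is spin, and $G^*e$ vanishes on $M_0$. By Remark~\ref{rem:integral},
\[
0=\int_{\partial W}G^*e=\pm\,\alpha'^*e .
\]
Lemma~\ref{lem:classes} now gives $\alpha=0$.
\end{proof}

\section{Step 3: From homotopy to isotopy}\label{sec:step3}

\begin{proposition}\label{prop:isotopy}
A diffeomorphism $\varphi$ of $X$ that is homotopic to the identity is smoothly isotopic to a diffeomorphism supported in a disc.
\end{proposition}

\begin{proof}
A homotopy defines a homotopy self-equivalence of $X\times I$ which is $\id$ at one end and $\varphi$ at the other. This is an element of the smooth structure set of $X\times I$ relative to the boundary. Since $X$ is simply connected, the surgery exact sequence \cite[Chapter 10]{Wal99} reads
\[
L_8(\ZZ)\longrightarrow\mathcal S_\partial(X\times I)\longrightarrow\big[(X\times I)/\partial,\;G/O\big].
\]
Apart from the base point, $(X\times I)/\partial$ has cells only in dimensions $1$, $3$, $5$ and $7$. The homotopy groups of $G/O$ vanish in these degrees. So the last set is trivial, and our element lies in the $L_8(\ZZ)$-orbit of the identity. In other words, it is the connected sum of $X\times I$ with a homotopy $7$-sphere.

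Every homotopy $7$-sphere is obtained by gluing two discs along a diffeomorphism of $S^6$ supported in a disc. So this connected sum is also represented by a self-equivalence of $X\times I$ which is $\id$ at one end and, at the other, a diffeomorphism $\rho$ supported in a disc.

Equality of the two elements in $\mathcal S_\partial(X\times I)$ gives a pseudo-isotopy from $\id$ to $\rho^{-1}\varphi$. On a closed simply connected manifold of dimension at least five, pseudo-isotopic diffeomorphisms are isotopic \cite{Cer70}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The first statement follows from Propositions~\ref{prop:homotopy} and~\ref{prop:isotopy}. By the Alexander trick, a homeomorphism supported in a disc is topologically isotopic to the identity. The second statement then follows from Lemma~\ref{lem:permutation}, since distinct permutations act differently on $H^2(X;\ZZ)$.
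\end{proof}

\section{The case of unequal areas}\label{sec:twist}

Assume that $a_1<\min(a_2,a_3)$. The map $\tau$ will be a Dehn twist, in the sense of \cite{Sei00}, along the Lagrangian $3$-sphere in $\PP^1\times\CC^2$ found by Audin, Lalonde and Polterovich \cite{ALP94}. We write it in a form that displays its homotopy class.

\begin{construction}\label{con:twist}
Choose $r$ with $a_1<r<\min(a_2,a_3)$. The open ball $B=\{z\in\CC^2\mid\pi|z|^2<r\}$ lies in the open polydisc with areas $a_2$ and $a_3$. So it embeds symplectically in the open $4$-cell of $X_{23}$, and we regard $\PP^1\times B$ as an open subset of $(X,\omega_a)$.

Identify $\mathfrak{su}(2)$ with the space $\RR^3$ of imaginary quaternions. Let $\zeta$ be an equivariant identification of $\PP^1$ with the unit sphere in $\RR^3$. With a suitable scaling of the identification $\mathfrak{su}(2)^*\cong\RR^3$, the moment map of $\mathrm{SU}(2)$ on $\CC^2$ is
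\[
\nu(z)=\pi|z|^2\zeta([z]),\qquad\nu(0)=0.
\]
The manifold $(\PP^1,a_1\sigma)$ is the reduction of $\CC^2$ at the level $\pi|z|^2=a_1$. So the diagonal action on $\PP^1\times B$ has moment map
\[
\mu(w,z)=a_1\zeta(w)+\nu(z).
\]
We have $|\mu|\geq\big|\pi|z|^2-a_1\big|$. Hence the set $\{|\mu|\le\varepsilon\}$ is compact for $0<\varepsilon<r-a_1$. Fix such an $\varepsilon$.

Let $\chi\colon[0,\infty)\to[0,\pi]$ be a smooth non-increasing function, equal to $\pi$ near $0$ and to $0$ on $[\varepsilon,\infty)$. Define a smooth map
\[
\gamma\colon\RR^3\to S^3,\qquad\gamma(v)=\exp\big(\chi(|v|)\,v/|v|\big),\qquad\gamma(0)=-1 .
\]
Set $\tau(x)=\gamma(\mu(x))\,x$ on $\PP^1\times B$, and extend $\tau$ to $X$ by the identity.

The map $\tau$ preserves $\mu$, so it is a diffeomorphism, with inverse $x\mapsto\gamma(\mu(x))^{-1}x$. Near the sphere $\mu^{-1}(0)$ it is the action of $-1\in\mathrm{SU}(2)$. Away from this sphere it is the time-one map of the Hamiltonian flow of a function of $|\mu|$. Thus $\tau$ preserves $\omega_a$.
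\end{construction}

\begin{lemma}\label{lem:essential}
The map $p_1\circ\tau|_{X_{23}}\colon X_{23}\to S^2$ is not null-homotopic.
\end{lemma}

\begin{proof}
The map is $\delta\cdot y_0$, where $\delta\colon X_{23}\to S^3$ equals $1$ outside $B$ and
\[
\delta(z)=\gamma\big(a_1\zeta(y_0)+\nu(z)\big)\qquad\text{for }z\in B.
\]
The same formula defines a map $S^4=\CC^2\cup\{\infty\}\to S^3$ which is constant outside $B$. Up to homotopy, $\delta$ is the composite of this map with a degree one map $X_{23}\to S^4$.

The map $a_1\zeta(y_0)+\nu\colon\CC^2\to\RR^3$ is properly homotopic to $\nu$. The one-point compactification of $\nu$ is the suspension of the Hopf map. Moreover, $\gamma$ extends to a map $\RR^3\cup\{\infty\}\to S^3$ of degree $\pm1$. So our map $S^4\to S^3$ generates $\pi_4(S^3)$. By Lemma~\ref{lem:obstruction}, $\delta$ is not null-homotopic.

A null-homotopy of $\delta\cdot y_0$ would lift through the Hopf fibration and deform $\delta$ into a circle. Since $X_{23}$ is simply connected, $\delta$ would then be null-homotopic, a contradiction.
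\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
The spheres $X_1$, $X_2$ and $X_3$ are disjoint from $\PP^1\times B$. So $\tau$ acts trivially on $H_2(X;\ZZ)$, and hence on the cohomology ring. The map $p_1|_{X_{23}}$ is constant, so Lemma~\ref{lem:essential} shows that $\tau\not\simeq\id$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
For Part~1, let $\omega_t$ be the linear path from $\omega$ to $\omega_a$. Then $\tau^*\omega_t$ joins $\tau^*\omega$ to $\tau^*\omega_a=\omega_a$. Together, the two paths join $\omega$ to $\tau^*\omega$. Suppose that there were such a path within a single cohomology class. By Moser's theorem, $\tau$ would be isotopic to an element of $\Symp_h(X,\omega)$. By Theorem~\ref{thm:main}, it would then be homotopic to the identity, which contradicts Theorem~\ref{thm:twist}.

For Part~2, take $y_0$ to be a fixed point of the standard circle action. Suppose that $\psi^{-1}\tau$ normalizes $T$ for some $\psi\in\Ham(X,\omega_a)$. Then $\psi^{-1}\tau$ permutes the six toric divisors, since these are the four-dimensional fixed components of the circle subgroups of $T$. It also acts trivially on homology. So it sends $X_{23}$ to a fibre of $p_1$. Since $\psi\simeq\id$, the map $p_1\circ\tau|_{X_{23}}$ is null-homotopic. This contradicts Lemma~\ref{lem:essential}.
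\end{proof}

\begin{remark}
The structure $J_0$ is compatible with both $\omega$ and $\omega_a$. Hence $\tau$ preserves the homotopy class of $J_0$, as well as the class $[\omega]$. So the conclusion of Theorem~\ref{thm:main} cannot be deduced from these formal data.
\end{remark}

\section{Appendix: Towards Question~\ref{question}}\label{sec:appendix}

We indicate three points at which our argument stops.

\begin{itemize}
\item \emph{Smooth isotopy.} By Theorem~\ref{thm:main}, the image of $\pi_0\Symp_h(X,\omega)$ in $\pi_0\operatorname{Diff}(X)$ lies in the image of the group $\Theta_7\cong\ZZ/28$ of homotopy $7$-spheres. We do not know whether it is trivial. The invariants of Section~\ref{sec:step2} depend only on the homotopy class of $\varphi$, so they cannot decide this.

\item \emph{Symplectic isotopy.} The method gives no information about symplectomorphisms that are smoothly isotopic to the identity. Thus Question~\ref{question} remains open for $X$. What we have shown is that a counterexample on $X$ would be topologically isotopic to the identity.

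\item \emph{More factors.} For the monotone $(\PP^1)^n$, the proof of Proposition~\ref{prop:cobordism} gives a spin cobordism of dimension $2n-1$. The proof of Proposition~\ref{prop:primary} also applies, with $\tilde x_k$ replaced by $\prod_{k\neq j,l}\tilde x_k$. For $n\ge4$, however, there are further obstructions with coefficients in $\pi_8(S^3),\dots,\pi_{2n}(S^3)$, and we have no analogue of Lemma~\ref{lem:classes} for these groups.
\end{itemize}

\end{document}
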